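\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lie}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\Aop}{\mathcal{A}}
\newcommand{\Cop}{\mathcal{C}}
\newcommand{\Kop}{\mathcal{K}}

\title{The axisymmetric Zeitlin model via dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The axisymmetric Euler equations on the 3-sphere have a matrix discretization which, by a theorem of Modin and Preston, is the Euler--Arnold equation of an Abelian extension of $\su(n)$ by $\uu(n)$. Here we give a simpler proof of that theorem. Over the dual numbers, the bracket of the extension is a scalar multiple of the matrix commutator, so the one-line derivation of Zeitlin's 2-D model applies to it as well. The same observation yields the Lie group, the Casimir functions, and all conjugate points along a rigid rotation.
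\\[1ex]
\textbf{Keywords:} Zeitlin's model, axisymmetric flow, Euler--Arnold equations, dual numbers, Lax equation, conjugate points
\\[1ex]
\textbf{MSC2020:} 35Q31, 53D25, 76M60, 17B80
\end{abstract}

\tableofcontents

\section{Introduction}

Arnold~\cite{Ar1966} found that an ideal fluid moves along a geodesic of a right-invariant metric on a group of diffeomorphisms. Few discretizations keep this property. In two dimensions Zeitlin's matrix models~\cite{Ze1991,Ze2004} do, and the reason takes one line: the bracket is a commutator, the metric is given by a trace, and the trace is cyclic.

Modin and Preston~\cite{MoPr2025} carried the construction over to flows on the $3$-sphere that are symmetric along the Hopf fibers. Their unknown is a pair of matrices, and their bracket on pairs is twisted by an action and a cocycle. Their main theorem identifies the geodesic equation. They prove it by a short calculation in components, where the weak form is expanded and rearranged term by term. Roop~\cite{Ro2026} has since treated axisymmetric magnetohydrodynamics (MHD). He works with semidirect products in shifted variables, and also finds the coadjoint operator component by component.

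In this note we show that the one-line argument from two dimensions already proves the theorem. We write the pair $(P,B)$ as a single matrix $P+\eps B$ with $\eps^2=0$. The action is then part of matrix multiplication, and the cocycle merely changes the factor $1/\hbar$ in front of the commutator to $(1-\eps)/\hbar$. The Jacobi identity becomes automatic, and the two equations of the model become the two coefficients of one Lax equation. The proof is in section~\ref{sec:main}. What follows it are applications, which recover two further results of~\cite{MoPr2025}.

The tools are classical. Dual numbers go back to Clifford~\cite{Cl1873}, and Lie algebras over them were studied by Takiff~\cite{Ta1971}. They are the Lie algebras of tangent groups, on which Ratiu~\cite{Ra1981} formulated the heavy top. An inertia operator that exchanges the two parts of a dual vector, as ours does, was used for rigid bodies by Brodsky and Shoham~\cite{BrSh1999}. Thiffeault and Morrison~\cite{ThMo2000} simplify brackets on tuples of fields systematically, by removing coboundaries. Our contribution is only to recognize the twist in~\cite{MoPr2025} as a scalar factor, and to base the proof on that.

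\section{Background}

\subsection{Euler--Arnold equations}

We use the sign conventions of~\cite{MoPr2025}; see Arnold and Khesin~\cite{ArKh1998} for the general theory. Let $\g$ be a real Lie algebra with bracket $\lie{\cdot}{\cdot}$ and inner product $\langle\cdot,\cdot\rangle$. As for vector fields, we set $\ad_XY=-\lie{X}{Y}$, and we write $\ad_X^\star$ for the adjoint of $\ad_X$. The Euler--Arnold equation is $\dot X+\ad^\star_XX=0$, that is,
\begin{equation}\label{EA}
\langle \dot X,Y\rangle=\langle X,\lie{X}{Y}\rangle\qquad\text{for all } Y\in\g.
\end{equation}
Its solutions are the right-translated velocities of the geodesics of the corresponding right-invariant metric.

\subsection{Zeitlin's model in two dimensions}

Fix $n\ge2$ and $\hbar=2/\sqrt{n^2-1}$. Throughout, $[\cdot,\cdot]$ is the matrix commutator. Let $S_1,S_2,S_3\in\su(n)$ generate the irreducible representation of $\mathfrak{so}(3)$ on $\mathbb{C}^n$, with $[S_1,S_2]=S_3$ and cyclic permutations. The Laplacian of Hoppe and Yau~\cite{HoYa1998} is
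\[
\Delta_nP=\sum_{\alpha=1}^3[S_\alpha,[S_\alpha,P]].
\]
It takes values in $\su(n)$. The form $\tr(U\Delta_nP)=-\sum_\alpha\tr([S_\alpha,U][S_\alpha,P])$ is symmetric, and by Schur's lemma it is positive definite on $\su(n)$.

With this inner product, the bracket $\frac1\hbar[\cdot,\cdot]$, and $W=\Delta_nP$, equation~\eqref{EA} reads
\[
\tr(\dot WU)=\tr\big(W\tfrac1\hbar[P,U]\big)=\tr\big(\tfrac1\hbar[W,P]\,U\big)\qquad\text{for all } U\in\su(n).
\]
Hence $\dot W+\frac1\hbar[P,W]=0$, which is Zeitlin's model. This is the line we shall reuse.

\subsection{Axisymmetric flows}

A divergence-free field on $S^3$ that commutes with the Hopf field is described by two functions on $S^2$, a stream function $\psi$ and a swirl $\sigma$. In the normalization of~\cite{MoPr2025}, Euler's equations become
\begin{equation}\label{continuous}
\Delta\dot\psi+\{\psi,\Delta\psi+\sigma\}=0,\qquad \dot\sigma+\{\psi,\sigma\}=0;
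\end{equation}
see also Lichtenfelz, Misio{\l}ek, and Preston~\cite{LiMiPr2022}. The discretization replaces $\psi$ by $P\in\su(n)$ and $\sigma$ by $B\in\uu(n)$. These facts motivate the theorem below but play no role in its proof.

\section{The product structure as a commutator}

We compute with matrices $M+\eps N$, where $M$ and $N$ are complex $n\times n$ matrices, $\eps$ commutes with everything, and $\eps^2=0$. The functional
\[
\tau(M+\eps N)=\tr N
\]
is the $\eps$-coefficient of the trace, so it is cyclic. Put
\[
\g=\su(n)+\eps\,\uu(n),\qquad \g^*=\uu(n)+\eps\,\su(n).
\]
These real vector spaces are dual to each other under the pairing
\begin{equation}\label{pairing}
\tau\big((M+\eps N)(U+\eps V)\big)=\tr(NU)+\tr(MV),
\end{equation}
because the trace form is definite on $\su(n)$ and on $\uu(n)$.

\subsection{The geodesic equation}\label{sec:main}

We can now prove the main theorem of Modin and Preston.

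\begin{theorem}[{\cite[Theorem~1]{MoPr2025}}]\label{main}
The action $\rho(P)B=\frac1\hbar[P,B]$ and the map $b(P,U)=-\frac1\hbar[P,U]$ define an Abelian extension of $\su(n)$ by $\uu(n)$; that is,
\begin{equation}\label{bracket}
\lie{(P,B)}{(U,V)}=\frac1\hbar\big([P,U],\;[P,V]-[U,B]-[P,U]\big)
\end{equation}
is a Lie bracket on $\su(n)\times\uu(n)$. Its Euler--Arnold equation for the inner product
\begin{equation}\label{metric}
\big\langle(P,B),(U,V)\big\rangle=\tr(U\Delta_nP)-\tr(BV)
\end{equation}
is
\begin{equation}\label{model}
\Delta_n\dot P+\frac1\hbar[P,\Delta_nP+B]=0,\qquad \dot B+\frac1\hbar[P,B]=0.
\end{equation}
\end{theorem}

\begin{proof}
Identify the pairs with $X=P+\eps B$ and $Y=U+\eps V$ in $\g$, and set
\[
W=\eps\Delta_nP-B,\qquad c=\frac{1-\eps}{\hbar}.
\]
By $[X,Y]=[P,U]+\eps([P,V]-[U,B])$ and by~\eqref{pairing}, the definitions \eqref{bracket} and \eqref{metric} say that
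\[
\lie{X}{Y}=c[X,Y],\qquad \langle X,Y\rangle=\tau(WY).
\]
A scalar multiple of the commutator is a Lie bracket. Since $\tau$ is cyclic, equation~\eqref{EA} reads
\[
\tau(\dot WY)=\tau\big(Wc[X,Y]\big)=\tau\big(c[W,X]\,Y\big)\qquad\text{for all } Y\in\g.
\]
Both $\dot W$ and $c[W,X]$ lie in $\g^*$, as $[\uu(n),\uu(n)]\subset\su(n)$. So \eqref{EA} is equivalent to
\begin{equation}\label{lax}
\dot W+c[X,W]=0.
\end{equation}
Finally, $\eps B$ commutes with $W$, so $c[X,W]=[P,cW]=\frac1\hbar[P,\,\eps(\Delta_nP+B)-B]$. The two coefficients of~\eqref{lax} are therefore the two equations~\eqref{model}.
\end{proof}

The same proof covers the continuous case, \cite[Proposition~2]{MoPr2025}. Replace $\uu(n)$ by $C^\infty(S^2)$, $\su(n)$ by the functions of mean zero, $\Delta_n$ by $\Delta$, $\frac1\hbar[\cdot,\cdot]$ by $\{\cdot,\cdot\}$, and $\tr$ by $-\int_{S^2}$. The identity $\int f\{g,h\}=\int\{f,g\}h$ takes the place of cyclicity, and the result is~\eqref{continuous}.

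\subsection{The group and its Casimir functions}

The matrices
\[
G=\{(I+\eps H)Q : H\in\uu(n),\ Q\in SU(n)\}
\]
form a group isomorphic to $SU(n)\ltimes\uu(n)$, whose Lie algebra is $\g$ with the plain commutator. The map $X\mapsto-cX$ is a linear bijection of $\g$, with inverse $X\mapsto-\hbar(1+\eps)X$, and it takes $\ad_XY=-c[X,Y]$ to $[-cX,-cY]$. Thus $G$ is a Lie group for the model, and the extension splits, in agreement with the use of semidirect products in~\cite{Ro2026}.

Conjugation by $G$ preserves $\tau$, $\g$, and $\g^*$, so the coadjoint action is conjugation. The geodesic from the identity solves $\dot\gamma=-cX\gamma$, and \eqref{lax} says that
\begin{equation}\label{transport}
W(t)=\gamma(t)W(0)\gamma(t)^{-1}.
\end{equation}
As in two dimensions, traces of powers of $W$ are therefore Casimir functions. This gives both families stated in \cite[Proposition~4]{MoPr2025}, which also occur in matrix MHD~\cite{MoRo}.

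\begin{proposition}
For every $f\colon\mathbb{R}\to\mathbb{R}$, the quantities
\[
C_f=\tr f(iB),\qquad I_f=i\tr\big(f(iB)\Delta_nP\big),
\]
regarded as functions of $W=\eps\Delta_nP-B\in\g^*$, are constant on coadjoint orbits. In particular, they are conserved by~\eqref{model}.
\end{proposition}

\begin{proof}
For a real polynomial $F$, cyclicity gives
\[
\tr F(-iW)=\tr F(iB-\eps\,i\Delta_nP)=C_F-\eps I_{F'}.
\]
The left side is invariant under conjugation, which proves the claim for polynomials. Consequently, the spectrum of $iB$ is constant on each orbit, and on this finite set any $f$ agrees with a polynomial. Conservation follows from~\eqref{transport}.
\end{proof}

\section{The Jacobi equation}

The Lax form also simplifies the linearized equations. Write $\Aop(P+\eps B)=\eps\Delta_nP-B$, so that $W=\Aop X$. Let $Y(t)\in\g$ be a right-translated Jacobi field, and let $Z(t)\in\g$ be the corresponding variation of $X$. Linearizing the flow equation and~\eqref{lax} gives
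\begin{equation}\label{jacobi}
\dot Y+[cX,Y]=Z,\qquad \Aop\dot Z+[cX,\Aop Z]+[Z,c\Aop X]=0.
\end{equation}
The point $\gamma(T)$ is conjugate to the identity if there is a nonzero solution with $Y(0)=Y(T)=0$. Its multiplicity is the dimension of the space of such solutions.

We need the standard decomposition into matrix harmonics~\cite{HoYa1998}:
\[
\uu(n)=V_0\oplus\dots\oplus V_{n-1},\qquad \Delta_n|_{V_\ell}=-\ell(\ell+1),
\]
where $V_0=i\mathbb{R}I$, the other summands span $\su(n)$, and $S_3\in V_1$. The operator $\Cop=[S_3,\cdot\,]$ preserves $V_\ell$. It splits $V_\ell$ into a line on which $\Cop=0$ and, for each $m=1,\dots,\ell$, one invariant plane on which $\Cop^2=-m^2$.

We consider the rigid rotation $P=B=\hbar S_3$, which is a steady solution of~\eqref{model}. The idea of solving its Jacobi equation in a basis of curl eigenfields is taken from~\cite{MoPr2025,Pr2006}.

\begin{theorem}\label{conjugate}
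Let $\gamma$ be the geodesic from the identity with $P=B=\hbar S_3$, and let $T>0$. Then $\gamma(T)$ is conjugate to the identity if and only if
\[
\frac{mT}{2\pi\lambda}\in\mathbb{Z}\qquad\text{for some integers } 1\le m\le\ell\le n-1 \text{ and } \lambda\in\{-\ell,\ \ell+1\}.
\]
The multiplicity is twice the number of such triples $(\ell,m,\lambda)$.
\end{theorem}

\begin{proof}
Here $X=\hbar(1+\eps)S_3$ and $\Aop X=-\hbar(1+2\eps)S_3$, so $cX=S_3$ and $c\Aop X=-(1+\eps)S_3$. The operators $\Aop$ and $\Cop$ commute. After we multiply its second equation by $1-\eps$, the system~\eqref{jacobi} becomes
\begin{equation}\label{jacobisimple}
\dot Y+\Cop Y=Z,\qquad \Kop(\dot Z+\Cop Z)+\Cop Z=0,
\end{equation}
where $\Kop=(1-\eps)\Aop$ is the matrix version of the curl:
\[
\Kop(P+\eps B)=-B+\eps(\Delta_nP+B).
\]
For $\ell\ge1$, the operator $\Kop$ acts on $(1-\lambda\eps)V_\ell$ as multiplication by $\lambda$ whenever $\lambda^2-\lambda=\ell(\ell+1)$, that is, for $\lambda=-\ell$ and $\lambda=\ell+1$. These spaces are $\Cop$-invariant, and $\g$ is their direct sum with $\eps V_0$. Hence \eqref{jacobisimple} decouples.

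On $\eps V_0$ we have $\Cop=0$ and $\Kop$ is injective, so the solution with $Y(0)=0$ is $Y(t)=tZ(0)$. On $(1-\lambda\eps)V_\ell$ it is
\[
Z(t)=e^{-t\Cop}e^{-t\Cop/\lambda}Z(0),\qquad Y(t)=e^{-t\Cop}\int_0^te^{-s\Cop/\lambda}Z(0)\,ds.
\]
On the line where $\Cop=0$ this is again $tZ(0)$. Identify the plane where $\Cop^2=-m^2$ with $\mathbb{C}$ so that $\Cop=im$. There the map $Z(0)\mapsto Y(T)$ is multiplication by $e^{-imT}\int_0^Te^{-ims/\lambda}\,ds$, which vanishes exactly when $mT/\lambda\in2\pi\mathbb{Z}$.
\end{proof}

The conjugate times are thus $2\pi k\ell/m$ and $2\pi k(\ell+1)/m$ for integers $k\ge1$. The times listed in \cite[Theorem~2]{MoPr2025} are those with $k$ even and $\ell\le(n-1)/2$, although the solution formulas given there also lead to the others. The first conjugate point occurs at $T=2\pi$ and has multiplicity $2(n-1)$.

\section{Outlook}

The proof of Theorem~\ref{main} uses nothing about $\Delta_n$ except that it maps $\su(n)$ to itself and defines an inner product there. It therefore applies to any other such operator, for instance to those given by higher Sobolev metrics.

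It is natural to ask how much more of the 2-D theory survives the passage to dual numbers. Can isospectral time integrators be applied directly to~\eqref{lax}, and how do they compare with the scheme in~\cite{MoRo}? Does a second nilpotent variable give an equally short treatment of the four-field model in~\cite{Ro2026}? We have not pursued these questions.

\end{document}
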